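\documentclass[10pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem*{rem}{Remark}

\DeclareMathOperator{\cod}{cod}
\DeclareMathOperator{\out}{out}
\newcommand{\E}{\mathbb{E}}

\title{Every graph with maximum degree $\Delta$ is\\ $(1^\Delta,2^{(1/2+o(1))\Delta})$-packing edge-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $(1^j,2^k)$-packing edge-coloring of a graph splits its edges into $j$ matchings and $k$ induced matchings. Vizing's Theorem says that $\Delta+1$ matchings suffice for a graph with maximum degree $\Delta$, and Payan showed that for $\Delta=3$ the last matching can be taken to be induced. The best value of $k$ for each $j$ is now known for subcubic graphs, while for large degree only the case $j=0$, the Erd\H{o}s--Ne\v{s}et\v{r}il conjecture, has been settled.

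We prove that every graph with maximum degree $\Delta$ splits into $\Delta$ matchings and $(\frac12+o(1))\Delta$ induced matchings. The constant $\frac12$ is best possible. We also show that the best value of $k$ is $(\frac54+o(1))\Delta(\Delta-j)$ as $\Delta-j\to\infty$.
\end{abstract}

\section{Introduction}

A \emph{$(1^j,2^k)$-packing edge-coloring} of a graph $G$ is a partition of $E(G)$ into $j$ matchings, called the 1-colors, and $k$ induced matchings of $G$, called the 2-colors. With $k=0$ this is a proper edge-coloring, and with $j=0$ it is a strong edge-coloring. The systematic study of the colorings in between began with Gastineau and Togni~\cite{GT}. Graphs are finite and simple unless we say otherwise. Let $k_j(\Delta)$ be the least $k$ such that every graph with maximum degree at most $\Delta$ has a $(1^j,2^k)$-packing edge-coloring. Vizing's Theorem~\cite{V} states that $k_{\Delta+1}(\Delta)=0$, so the problem is to find how many induced matchings are needed when $j\le\Delta$.

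For subcubic graphs the answer is complete. Andersen~\cite{A} and Hor\'ak, Qing, and Trotter~\cite{HQT} proved that $k_0(3)=10$. Improving bounds of Hocquard, Lajou, and Lu\v{z}ar~\cite{HLL}, Liu, Santana, and Short~\cite{LSS} proved that $k_1(3)=7$, and Liu and Yu~\cite{LY} proved that $k_2(3)=4$. The value $k_3(3)=1$ is due to Payan~\cite{P}, and was found independently by Fouquet and Vanherpe~\cite{FV}. For maximum degree four, Atminas, Liu, and Xu~\cite{ALX} showed that $15\le k_1(4)\le17$ and $10\le k_2(4)\le16$. For large degree, Cheng and Wang~\cite{CW} recently confirmed the conjecture of Erd\H{o}s and Ne\v{s}et\v{r}il. In particular, they proved that
\begin{equation}\label{eq:CW}
k_0(\Delta)\le \tfrac54\Delta^2\qquad\text{for all }\Delta\ge1275.
\end{equation}

Our main subject is the other end of the range: what does Payan's theorem become for large degree? Coloring one class of a Vizing coloring greedily gives $k_\Delta(\Delta)\le2\Delta-1$. Any argument that starts from an arbitrary class needs about $\frac54\Delta$ colors, since that class may be a perfect matching in a blow-up of a five-cycle. To do better, one must find a $\Delta$-edge-coloring that misses few edges near \emph{every} vertex of a graph whose order is not bounded in terms of $\Delta$. We do this and obtain the correct constant.

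\begin{thm}\label{main}
For every $\varepsilon>0$ and all sufficiently large $\Delta$, every graph with maximum degree at most $\Delta$ has a $(1^\Delta,2^k)$-packing edge-coloring with $k\le(\frac12+\varepsilon)\Delta$.
\end{thm}

The constant $\frac12$ cannot be lowered. For even $\Delta$ take $K_{\Delta+1}$, and for odd $\Delta$ take $K_{\Delta+2}$ minus a smallest set of edges covering all vertices. These graphs have odd order, and counting shows that any $\Delta$ matchings miss at least $\lfloor\Delta/2\rfloor$ of their edges. Neither graph has an induced matching of size two. Thus $k_\Delta(\Delta)\ge\lfloor\Delta/2\rfloor$.

A much shorter argument, based on \eqref{eq:CW}, shows that in the long run each further matching is worth $\frac54\Delta$ induced matchings.

\begin{thm}\label{rate}
For every $\varepsilon>0$ there is an $r_0$ such that, whenever $j\ge0$ and $\Delta-j\ge r_0$,
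\[
(\tfrac54-\varepsilon)\Delta(\Delta-j)\le k_j(\Delta)\le(\tfrac54+\varepsilon)\Delta(\Delta-j).
\]
\end{thm}

As $k_j(\Delta)$ is non-increasing in $j$, it follows that $k_j(\Delta)=\Theta(\Delta(\Delta+1-j))$ for all $\Delta\ge2$ and $0\le j\le\Delta$.

\begin{rem}
The theorem of Liu, Santana, and Short holds for multigraphs, but no linear bound can replace Theorem~\ref{main} in that setting. Let $\Delta=12s$. Take $2s+1$ triangles $x_iy_iz_i$ whose sides have multiplicity $5s$, and make each of $\{x_i\}$, $\{y_i\}$, $\{z_i\}$ a clique. Any $\Delta$ matchings miss at least $3s$ edges of each triangle. No two of these edges can share a 2-color, so more than $\Delta^2/24$ induced matchings are needed.
\end{rem}

To prove Theorem~\ref{main}, we spend $\lceil\Delta/2\rceil$ induced matchings on the parity obstructions, and then remove almost perfect matchings while making sure that no new obstruction forms. Section~\ref{sec:lemmas} contains the tools for this. Section~\ref{sec:proof} proves Theorem~\ref{main}, without using \eqref{eq:CW}, and then Theorem~\ref{rate}. Section~\ref{sec:further} describes what remains open.

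\section{Main lemmas}\label{sec:lemmas}

Every graph with maximum degree at most $\Delta$ is an induced subgraph of a $\Delta$-regular graph. So throughout, $G$ is $\Delta$-regular and $\Delta$ is large. Put $\lambda=\ln\Delta$ and $\zeta=\lambda^{-2}$. We write $N(v)$ for the neighborhood of $v$ in $G$, $\partial S$ for the number of edges of $G$ with exactly one end in $S$, and $x_+$ for $\max\{x,0\}$. The implied constants in this section are absolute.

The edges that will receive 2-colors are not deleted but \emph{cut}, that is, replaced by two \emph{stubs} (half-edges), one at each end. This keeps all degrees unchanged. An \emph{element} is an uncut edge or a stub, and a \emph{frame} is a set of elements, viewed as having vertex set $V(G)$. A \emph{matching} of a frame is a set of pairwise disjoint elements, and a \emph{factor} is a 1-regular frame. If the elements are split into $\Delta$ factors, then the uncut edges are split into $\Delta$ matchings. For a frame $H$, let $\cod_H(u,v)$ be the number of vertices joined by edges of $H$ to both $u$ and $v$.

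If all degrees of a frame are even, then pairing its stubs gives a multigraph with the same degrees. Hence the frame has an orientation with equal in-degree and out-degree at each vertex. If it is also regular, then it splits into 2-regular frames by Petersen's Theorem.

We will cut one special set of edges, given by Lemma~\ref{ports}. Its stubs are called \emph{ports}, and there will be at most ten at each vertex. The \emph{load} of a vertex $v$ is the number of other cut edges that meet $N(v)$. An edge at distance at most two from $uv$ meets $N(u)\cup N(v)$, so by greedy coloring,
\begin{equation}\label{eq:load}
\text{if every load is at most $x$, then these other cut edges split into at most $2x$ induced matchings of $G$.}
\end{equation}

A \emph{test} centered at $v$ is an assignment $f$ of weights in $[0,1]$ to the elements that meet the ball of radius two around $v$ in $G$. The total weight in $H$ is denoted by $f(H)$. When an edge is cut, its weight is lost. A test is \emph{light} if it is supported on the elements at its center, or if it is supported on ports. A \emph{family} of tests has at most $\Delta^3$ tests with each center.

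We use the Lov\'asz Local Lemma in the following way (see~\cite{MR} for the probabilistic tools). Consider finitely many random variables $Z$ determined by independent choices. Suppose that each $Z$ depends on at most $m$ choices and that each choice affects at most $m$ variables, where $m\ge4$. Then we can avoid, for all $Z$ at once, an event determined by $Z$ of probability at most $m^{-3}$. By Bernstein's inequality we may therefore require
\begin{equation}\label{eq:conc}
|Z-\E Z|\le\xi\,\E Z+O(\beta\xi^{-1}\ln m)
\end{equation}
for any given $\xi\in(0,1]$, if $Z$ is a sum of independent terms in $[0,\beta]$. By McDiarmid's inequality we may require
\begin{equation}\label{eq:mcd}
|Z-\E Z|=O(\sqrt{n\ln m})
\end{equation}
if $Z$ depends on $n$ choices, each of which changes it by $O(1)$.

For an $L$-regular frame $H$ with $L\ge1$, let $\out_H(S)$ be the number of stubs at vertices of $S$ plus the number of edges with exactly one end in $S$. Call $S$ \emph{closed} in $H$ if $|S|$ is odd and $\out_H(S)<L$. The \emph{defect} of $H$ is
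\[
\theta(H)=\max_{S\text{ closed}}\frac{1-\out_H(S)/L}{|S|},
\]
or $0$ if no set is closed. Since $G$ is simple, $\out_H(S)\ge|S|(L-|S|+1)$. So closed sets have more than $L$ vertices, and $\theta(H)\le\min\{1/L,1/3\}$.

\begin{lemma}\label{edmonds}
An $L$-regular frame $H$ has a random matching that contains each element with probability $(1-2\theta(H))/L$.
\end{lemma}

\begin{proof}
Let $\theta=\theta(H)$ and give each edge weight $(1-2\theta)/L$. By Edmonds' theorem~\cite{E}, nonnegative edge weights are the marginals of a random matching if they sum to at most $1$ at each vertex and to at most $(|S|-1)/2$ inside each odd set $S$. With $a=\out_H(S)/L$, the weight inside $S$ is $(1-2\theta)(|S|-a)/2$. This is small enough if $a\ge1$. If $a<1$, it is small enough because $2\theta(|S|-a)\ge\theta|S|\ge1-a$. Finally, a vertex with $s$ stubs is left uncovered with probability at least $(1-2\theta)s/L$, so its stubs can be added with the required probabilities.
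\end{proof}

The next lemma splits a frame into regular parts that resemble random subgraphs. Halving along alternating trails goes back to Petersen, and repeated halving with the Local Lemma was used by Alon~\cite{Al}. We also need to control codegrees.

\begin{lemma}\label{split}
Let $R$ be a $tL$-regular frame, where $t$ is a power of two and $L\ge2$ is even. Let a family of light tests be given. After cuts that raise each load by $O(\lambda^2)$, we can split $R$ into $t$ frames $H$, each $L$-regular, such that
\begin{enumerate}
\item[(a)] $f(H)\ge(1-o(1))f(R)/t-O(\lambda^3)$ for every given test $f$, and
\item[(b)] $\sum_{v\ne u}\big(|\cod_H(u,v)-\cod_R(u,v)/t^2|-\lambda\sqrt L\big)_+\le\lambda^2L$ for every vertex $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
We halve all current parts simultaneously, $\log_2t\le2\lambda$ times. Let $X$ be a current part. Its degree $d$ is divisible by four. Take a balanced orientation of $X$, and split each vertex into two copies, carrying its outgoing and its incoming elements. The result is bipartite and has even degrees. It therefore decomposes into even cycles and paths that end in stubs on both sides. Call these \emph{segments}. A segment has at most two stubs, and at most four elements at any vertex of $G$.

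For each segment with at least $\Delta^2$ edges, divide its edges into runs of between $\Delta^2$ and $2\Delta^2$ consecutive edges, and cut a uniformly random edge of each run. Each load rises by at most $1$ in expectation, so by \eqref{eq:conc} we may assume that it rises by $O(\lambda)$. In particular, $O(\lambda)$ edges are cut at each vertex. The resulting segments have $O(\Delta^2)$ elements.

Assign the elements of each segment alternately to two new parts, using an independent fair coin to choose between the two possibilities. Both new parts are $d/2$-regular. Let $X'$ be either one. All variables considered below have $m=\Delta^{O(1)}$. By \eqref{eq:conc}, we may require $f(X')\ge(1-\zeta)f(X)/2-O(\lambda^3)$. Iterating gives (a), since $\zeta\lambda=o(1)$.

Call a path $uwv$ of $X$ \emph{spoiled} if one of its edges has just been cut or both lie in one segment. Let $s(u,v)$ count the spoiled paths with ends $u$ and $v$. Then $\sum_{v\ne u}s(u,v)\le3d+O(\lambda d)$. Each unspoiled path lies in $X'$ with probability $1/4$. For given $u$ and $v$, the number that do depends on at most $2d$ coins, each of which affects at most eight paths. By \eqref{eq:mcd}, we may also require
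\[
|\cod_{X'}(u,v)-\cod_X(u,v)/4|\le s(u,v)+O(\sqrt{d\lambda}).
\]
The error made at degree $d=2^iL$ is divided by $4^{i-1}$ in the later halvings. Summing the geometric series gives (b).
\end{proof}

The random matching in Lemma~\ref{edmonds} may have long-range correlations, so the Local Lemma does not apply to it directly. We get around this by merging matchings in pairs along short pieces of alternating paths. This way of rounding is due to Arora, Frieze, and Kaplan~\cite{AFK}; see also~\cite{CVZ}. In our version the errors are local and do not depend on $|V(G)|$.

\begin{lemma}\label{sample}
Let $H_1,\dots,H_t$ be disjoint regular frames of positive degree. Suppose that in each of them, at most half of the elements at any vertex are ports. Let $M_i$ be a random matching of $H_i$ that misses each vertex with probability at most $\theta$. Let $\lambda^3\le\ell\le\Delta^2$, let a family of tests be given, and put
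\[
x(f)=\sum_i\E f(M_i),\qquad \alpha=t(\theta+1/\ell).
\]
Then we can cut some edges of these frames and remove a factor $F_i$ from each $H_i$ so that the following hold.
\begin{enumerate}
\item[(a)] Every edge of $F_i$ lies in $M_i$ with positive probability.
\item[(b)] At most $O(\alpha+\lambda^3)$ edges are cut at each vertex, and each load rises by $O(\alpha\Delta+\lambda^3)$.
\item[(c)] The weight of each given test $f$ in $\bigcup_iH_i$ drops by at least $(1-\zeta)x(f)-O(\ell\lambda^3)$. If $f$ is light, then it drops by at most $(1+\zeta)x(f)+O(\alpha+\lambda^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first decide how a matching of $H_i$ will be completed to a factor. If an uncovered vertex has a stub that is not a port, we add such a stub. At every other vertex $w$, at least half of the elements are edges. By Hall's Theorem we can fix edges $w\sigma_i(w)\in H_i$ for these vertices so that $\sigma_i$ is at most two-to-one. If such a vertex $w$ is uncovered, we cut $w\sigma_i(w)$ and add its stub at $w$.

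For each set $U$ of the form $\{v\}$ or $N(v)$, define the \emph{$U$-cost} of a matching of $H_i$ to be the number of uncovered vertices $w$ with $w\in U$ or $\sigma_i(w)\in U$. At most $3|U|$ vertices can contribute, so the total expected $U$-cost of the $M_i$ is at most $3|U|t\theta$.

For each $i$ we keep a list of $n$ matchings of $H_i$, where $n$ is a power of two. For a test or a cost, let $z_n$ be its sum over all $tn$ matchings, divided by $n$. Start with $n$ so large that lists of outcomes of the $M_i$ make every $z_n$ differ from the corresponding total expectation by at most $1$. We pass from $n$ to $n/2$ in two steps, using $\ell_n=\lceil\ell n^{1/4}\rceil$ and $\xi_n=c\zeta n^{-1/4}$ for a small absolute constant $c>0$.

First pair up the matchings in each list. The union of a pair consists of alternating paths and cycles, with stubs only at ends of paths. For each component with at least $\ell_n$ edges, divide its edges into runs of between $\ell_n$ and $2\ell_n$ consecutive edges. Choose a random edge of each run and delete it from its matching. In expectation, each test loses at most a $1/\ell_n$ fraction of its sum, and the sum of the $U$-costs rises by at most $3|U|tn/\ell_n$.

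Now all components have $O(\ell_n)$ elements. In the second step, merge each pair into one matching by choosing one of the two matchings on each component with an independent fair coin. This halves every sum in expectation. One component contributes $O(\ell_n)$ to a test, and only $O(1)$ to a light test or to a cost.

In both steps $m=(\Delta n)^{O(1)}$. Apply \eqref{eq:conc} with $\xi=\xi_n$ to each step in turn. Let $\beta=1$ for light tests and costs, and $\beta=\ell$ for other tests. We obtain
\[
|z_{n/2}-z_n|\le O(\xi_n+1/\ell_n)\,z_n+O\big(\beta\zeta^{-1}n^{-1/2}\ln(\Delta n)\big),
\]
with a further term $O(|U|t/\ell_n)$ for a $U$-cost. These errors are summable over the powers of two. So if $c$ is small enough, the final matchings satisfy $|z_1-x(f)|\le\zeta x(f)+O(\beta\lambda^3)$ for each test, and their total $U$-cost is $O(\alpha|U|+\lambda^3)$.

Complete them to factors as described. Then (a) and (b) hold. The completion uses no port, and the number of elements at $v$ that it uses or cuts is at most the total $\{v\}$-cost. This gives (c).
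\end{proof}

We combine these lemmas into one operation. Let $R$ be $d$-regular with $d=tL$, where $t$ is a power of two, $L$ is even, and $L\ge\max\{t^2,\lambda^{10}\}$. Let a family of light tests be given. In a \emph{$t$-round}, we split $R$ into $t$ frames by Lemma~\ref{split}. We then remove one factor from each by Lemmas~\ref{edmonds} and~\ref{sample} with $\ell=\Delta^2$, and remove a second factor from each in the same way. The union $R'$ of what remains is $(d-2t)$-regular. The $2t$ frames from which a factor was removed, of degrees $L$ and $L-1$, are the \emph{pieces} of the round.

\begin{lemma}\label{round}
In a $t$-round, the following hold for every given test $f$, every piece $H$, and every vertex $u$.
\begin{enumerate}
\item[(a)] $f(R')\ge\big(1-(1+O(\zeta))2t/d\big)f(R)-O(\lambda^3)$.
\item[(b)] $f(H)\ge(1-o(1))f(R)/t-O(\lambda^3)$.
\item[(c)] $\sum_{v\ne u}\big(|\cod_H(u,v)-\cod_R(u,v)/t^2|-2\lambda\sqrt L\big)_+\le\lambda^2L$.
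\item[(d)] If all pieces have defect at most $\theta$, then each load rises by $O(\Delta t\theta+\lambda^3)$.
\end{enumerate}
\end{lemma}

\begin{proof}
All pieces have defect at most $1/(L-1)$, so $\alpha=O(1)$ in Lemma~\ref{sample}. Each of its two applications thus lowers $f$ by at most $(1+\zeta)f(R)/(L-1)+O(\lambda^3)$, which gives (a). The first application changes each codegree within each part by $O(\lambda^3)$. As $t=o(L)$, parts (b) and (c) follow from Lemma~\ref{split}. Part (d) is the sum of the bounds on the loads.
\end{proof}

We will iterate (a) as follows. Suppose that we perform $t$-rounds starting from degree $d_0$. Let a quantity $y$ have initial value $y_0$, and suppose that for a fixed $c\in\{1,2\}$, each round takes it to a value
\[
y'\ge\big(1-(c+O(\zeta))2t/d\big)y-O(\lambda^3).
\]
If $y_0(d/d_0)^c\,t/d\ge\lambda^6$ throughout, then at all times
\begin{equation}\label{eq:track}
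y\ge(1-o(1))\,y_0(d/d_0)^c.
\end{equation}
Indeed, as long as $y\ge\frac12y_0(d/d_0)^c$, the additive error is $O(\zeta yt/d)$, and so $y'\ge y(1-2t/d)^{c+O(\zeta)}$. By induction $y\ge y_0(d/d_0)^{c+O(\zeta)}$, and $\Delta^{O(\zeta)}=1+o(1)$.

The last lemma is where the constant $\frac12$ enters.

\begin{lemma}\label{ports}
For every $K\ge1$ there is a $\mu>0$ such that the following holds for large $\Delta$. Let $G'$ be a spanning subgraph of $G$ with minimum degree at least $(1-\mu)\Delta$. Then $G'$ contains $\lceil\Delta/2\rceil$ disjoint induced matchings of $G$ that together cover each vertex at most ten times, such that every nonempty set $S$ with $|S|\le K\Delta$ and $\partial S\le\mu\Delta|S|$ contains at least $(1-1/K)\Delta$ ends of their edges, counted with multiplicity.
\end{lemma}

\begin{proof}
Let $\tau=1/(125K^4)$, and let $\mu$ be small in terms of $K$. Call an edge \emph{thick} if its ends are joined by at least $\tau\Delta^2$ walks of length three in $G$, and \emph{thin} otherwise. Take $\lceil\Delta/2\rceil$ disjoint induced matchings of $G$ that consist of thick edges of $G'$ and cover each vertex at most ten times, with as many edges as possible in total.

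Let $S$ be as in the statement. Then $|S|\ge(1-\mu)\Delta$ and $\partial S\le\mu K\Delta^2$. We may assume that $S$ contains fewer than $\Delta$ ends of chosen edges. If $S$ spans $e$ thin edges, then these form at least $(2e/|S|)^4$ closed walks of length four by Cauchy--Schwarz, and at most $2e\tau\Delta^2$ such walks by definition. Hence $e\le\Delta^2/10$.

The set $S$ spans at least $(1-\mu)^2\Delta^2/2$ edges. At most $\mu K\Delta^2$ of them are outside $G'$, fewer than $\Delta$ are chosen, and at most $\Delta^2/10$ meet a vertex that is covered ten times. After discarding these and the thin edges, at least $\Delta^2/4$ edges remain.

Suppose that one of our matchings $M$ covers no vertex of $S$. By maximality, each remaining edge has an end adjacent to $V(M)$. So at least $\Delta/4$ edges of $G$ join $S$ to $V(M)$. An edge leaving $S$ is counted in this way for at most ten matchings. Therefore at most $40\mu K\Delta$ matchings miss $S$.

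Call a vertex \emph{exceptional} if it lies on at least $\tau\Delta/3$ edges leaving $S$. There are at most $6\mu K\Delta/\tau$ such vertices. Let $uv$ leave $S$ and have no exceptional end. Every walk of length three from $u$ to $v$ uses an edge leaving $S$. So there are at most $2\tau\Delta^2/3+2\,\partial S<\tau\Delta^2$ such walks, and $uv$ is thin. Thus at most $60\mu K\Delta/\tau$ chosen edges leave $S$.

It follows that all but $100\mu K\Delta/\tau$ of the matchings have an edge inside $S$. Each such edge has two ends in $S$, which proves the lemma for small $\mu$.
\end{proof}

\section{Final Proof Using Factors}\label{sec:proof}

\subsection*{Setup}

Fix integers $K,g\ge10$ that are large in terms of $\varepsilon$. All $o(\cdot)$ terms are for $\Delta\to\infty$ with $K$ and $g$ fixed, and are uniform in $G$. We will split $G$ into $\Delta$ factors so that every load is at most
\begin{equation}\label{eq:goal}
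C\Delta(1/K+1/\sqrt g)+o(\Delta),
\end{equation}
where $C$ is absolute. The ports will come from $\lceil\Delta/2\rceil$ induced matchings. By \eqref{eq:load}, this proves Theorem~\ref{main}.

Let $P$ be the largest power of two with $P\le\Delta^{1/(300g)}$, so that $P^{300}\le\Delta^{0.1}$. Let $b_1$ be the power of $P$ with $\Delta/P^{11}<b_1\le\Delta/P^{10}$. Put $b_{i+1}=b_i/P$, stopping at $b_h=P^{20}$. Note that $h$ is bounded in terms of $g$. Choose $b_0\in[P^{50},2P^{50}]$ so that
\[
D=\Delta-b_0-b_1-\dots-b_h
\]
is divisible by $2P^{32}$. We set aside a $b_i$-regular frame $B_i$ for each $0\le i\le h$. These will keep closed sets large when the degree of the remaining frame becomes small.

To build $B_0$, we use a spanning subgraph $Q$ of $G$ with girth greater than $g$ and all degrees $(1\pm P^{-60})P^{130}$. To find $Q$, keep each edge independently with probability $P^{130}/\Delta$. A given vertex has the wrong degree with probability at most $2\exp(-P^{10}/3)$. An edge lies on at most $\Delta^{i-2}$ cycles of length $i$, so the survival probabilities of the cycles of length at most $g$ through it sum to at most $gP^{130g}/\Delta^2\le\Delta^{-3/2}$. Each of these bad events depends on at most $\Delta$ edges. So the probabilities of the events sharing an edge with it sum to $o(1)$, and the asymmetric Local Lemma gives $Q$.

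Now remove $b_0$ factors from $G$, one at a time, by Lemma~\ref{sample} with $t=1$ and $\ell=P^{60}$. As the random matching, use a uniformly random class of a Vizing coloring of the edges of $Q$ that are still uncut and unused. Each step lowers the degrees of this graph by $O(\lambda^3)$, so we can take $\theta=O(P^{-60})$ throughout. Let $B_0$ be the union of these factors. Its edges lie in $Q$, and each load has risen by $O(b_0(\Delta P^{-60}+\lambda^3))=o(\Delta)$.

For $i=1,\dots,h$ in turn, the frame not yet set aside has even degree $(1-o(1))\Delta$. Take a regular subframe whose degree is a power of two and at least $\Delta/3$. Split it into $b_i$-regular frames by Lemma~\ref{split}, and let $B_i$ be one of them. This raises each load by $O(\lambda^2)$. For every vertex $u$ and every set $S$, Lemma~\ref{split}(b) gives
\begin{equation}\label{eq:block}
\sum_{v\in S\setminus\{u\}}\cod_{B_i}(u,v)\le|S|\big(9b_i^2/\Delta+\lambda\sqrt{b_i}\big)+\lambda^2b_i.
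\end{equation}

The uncut edges outside $B_0,\dots,B_h$ form a graph $G'$ with minimum degree $(1-o(1))\Delta$. Cut the edges given by Lemma~\ref{ports}; their stubs are the ports. Let $R_0$ be the $D$-regular frame consisting of all elements outside $B_0,\dots,B_h$. At each vertex, all but $o(\Delta)$ edges of $G$ are edges of $R_0$.

\subsection*{Final Stages}

\noindent\textbf{Stage 1:} From degree $D$ to degree $Pb_1$.

Let $t=P^{32}$ and $\rho=P^{-21}$. Write $\cod_0$ and $N_0$ for codegrees and neighborhoods in $R_0$, and let
\[
\Gamma(u)=\{v:\cod_0(u,v)\ge\rho\Delta\}.
\]
Note that $u\in\Gamma(u)$. Starting from $R_0$, perform $t$-rounds until the degree is $Pb_1$. Both $D$ and $Pb_1$ are multiples of $2t$. If $d$ is the current degree, then $d/D\ge P^{-10}$ and $L=d/t\ge\Delta/P^{42}$, so all the rounds are defined. In a round applied to $R$, we use the following light tests.
\begin{enumerate}
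\item For each $u$ and each $v\in\Gamma(u)\setminus\{u\}$, the indicator of the edges $uw\in R$ with $vw\in R$.
\item For each $w$ and each $u\in N_0(w)$, the indicator of the edges $wv$ with $v\notin\Gamma(u)$.
\item For each $u$, the test $f_u$ that gives weight $\cod_0(u,v)/\Delta$ to each port at each $v\in\Gamma(u)$.
\end{enumerate}
The drop in $\cod_R(u,v)$ is at most the sum of the drops in the two tests of the first kind that belong to this pair. So Lemma~\ref{round}(a) and \eqref{eq:track} apply with $c=2$, since $\rho P^{-10}t=P$. We get
\begin{equation}\label{eq:cod}
\cod_R(u,v)\ge\tfrac12\rho\Delta(d/D)^2\qquad\text{for all }v\in\Gamma(u)\setminus\{u\}.
\end{equation}
For a test $f$ of the second or third kind with $f(R_0)\ge\rho\Delta$, \eqref{eq:track} applies with $c=1$. Together with Lemma~\ref{round}(b), this shows that every test of these two kinds and every piece $H$ satisfy
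\begin{equation}\label{eq:piece}
f(H)\ge(1-o(1))\frac L\Delta\big(f(R_0)-\rho\Delta\big).
\end{equation}

\begin{claim}\label{defect}
Every piece in Stage 1 has defect at most $2/(K\Delta)$.
\end{claim}

\begin{proof}
Let $H$ be a piece of the round applied to $R$, and let $S$ be closed in $H$. We may assume that $|S|\le K\Delta$. We have $\out_H(S)<L\le|S|$. We will show that few edges of $G$ leave $S$, and deduce that $S$ has almost $L$ ports in $H$.

First we count the pairs $(u,v)$ with $u\in S$ and $v\in\Gamma(u)\setminus S$. By \eqref{eq:cod}, such a pair has $\cod_R(u,v)/t^2\ge q$, where $q=\rho L^2/(2\Delta)\ge\Delta/P^{106}$. By Lemma~\ref{round}(c), for each $u$ at most $4\lambda^2L/q\le\Delta^{0.1}$ of these pairs have $\cod_H(u,v)<q/2$. At most $2L\out_H(S)\le2L^2$ paths of length two in $H$ start in $S$ and end outside it, so there are at most $4L^2/q=8\Delta/\rho$ other pairs. Hence
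\begin{equation}\label{eq:gamma}
\sum_{u\in S}|\Gamma(u)\setminus S|\le2K\Delta^{1.1}.
\end{equation}

Next we count the paths $uwv$ in $H$ with $u,w\in S$ and $v\notin\Gamma(u)$. At most $L^2$ of them have $v\notin S$. For the others $\cod_R(u,v)<\rho\Delta$, so by Lemma~\ref{round}(c) the total is at most
\[
L^2+|S|\Big(K\Delta\big(\rho\Delta/t^2+2\lambda\sqrt L\big)+\lambda^2L\Big)=o(|S|L^2).
\]
Here we used $\rho\Delta^2/t^2\le L^2/P$. Apply \eqref{eq:piece} to the tests of the second kind, and sum over the ordered pairs $(u,w)$ in $S$ with $uw\in H$. This gives $\sum|N_0(w)\setminus\Gamma(u)|=o(|S|L\Delta)$. By \eqref{eq:gamma}, we also have $\sum|\Gamma(u)\setminus S|=o(|S|L\Delta)$ over the same pairs. Each $w\in S$ occurs in $L-1$ or $L$ pairs, apart from a total shortfall of $\out_H(S)<L$. It follows that $\sum_{w\in S}|N_0(w)\setminus S|=o(\Delta|S|)$, and so
\[
\partial S=o(\Delta|S|)\qquad\text{and}\qquad|S|\ge(1-o(1))\Delta.
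\]

Let $s_0$ and $s$ be the numbers of ports at vertices of $S$ in $R_0$ and in $H$. By Lemma~\ref{ports}, $s_0\ge(1-1/K)\Delta$. Only $o(\Delta^3)$ walks of length two in $G$ start in $S$ and either leave $S$ or use an edge outside $R_0$. Thus
\[
\sum_{v\in S}\Big(\Delta^2-\sum_{u\in S\cap\Gamma(v)}\cod_0(u,v)\Big)\le o(\Delta^3)+\rho\Delta|S|^2=o(\Delta^3).
\]
The terms on the left are nonnegative, and each vertex has at most ten ports. So $\sum_{u\in S}f_u(R_0)\ge\Delta s_0-o(\Delta^2)$. On the other hand, $\sum_u\cod_0(u,v)\le\Delta^2$ for every $v$, so \eqref{eq:gamma} gives $\sum_{u\in S}f_u(H)\le\Delta s+20K\Delta^{1.1}$. Comparing the two sums by \eqref{eq:piece}, we get
\[
\out_H(S)\ge s\ge(1-1/K-o(1))L.
\]
As $|S|\ge(1-o(1))\Delta$, the claim follows.
\end{proof}

There are at most $\Delta/t$ rounds. By Claim~\ref{defect} and Lemma~\ref{round}(d), Stage 1 raises each load by $O(\Delta/K)+o(\Delta)$, with an absolute implied constant. From now on, we treat the remaining ports as ordinary stubs.

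\medskip
\noindent\textbf{Stage 2:} Using $B_1,\dots,B_h$.

For $i=1,\dots,h$ in turn, write $b=b_i$ and do the following. The remaining frame is $Pb$-regular. Add $B_i$ to it, and perform $t$-rounds with $t=P^2$ until the degree is $b$. These rounds are defined, since all degrees are multiples of $2t$ and $L\ge b/P^2\ge P^{18}$. For each vertex, use the indicator of the elements of $B_i$ at that vertex as a test. By \eqref{eq:track} with $c=1$ and Lemma~\ref{round}(b), every piece $H$ has at least $L/(2P)\ge b/(2P^3)$ elements of $B_i$ at every vertex.

Let $S$ be closed in $H$. Since $\out_H(S)<|S|$, the edges of $B_i$ inside $S$ form a graph with average degree at least $b/(2P^3)-1$. Counting its paths of length two and using \eqref{eq:block}, we get
\[
\frac{b^2}{5P^6}\le|S|\big(9b^2/\Delta+\lambda\sqrt b\big)+\lambda^2b.
\]
Hence $|S|\ge P^{-7}\min\{\Delta,b^{3/2}\}$, and $\theta(H)\le P^7(\Delta^{-1}+b^{-3/2})$. We remove $Pb$ factors for this value of $i$, and $P^{20}\le b\le\Delta/P^{10}$. So by Lemma~\ref{round}(d), each load rises by
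\[
O\big(\Delta P^8(b/\Delta+b^{-1/2})+b\lambda^3\big)=o(\Delta).
\]
As $h$ is bounded, the whole of Stage 2 raises each load by $o(\Delta)$. It leaves a $P^{20}$-regular frame $J$.

\medskip
\noindent\textbf{Stage 3:} Using $B_0$.

We remove factors from $J\cup B_0$ one at a time, by Lemmas~\ref{edmonds} and~\ref{sample} with $t=1$ and $\ell=P^{60}$. Let $\theta_d$ be the defect of the frame to which these are applied at degree $d$. There are at most $3P^{50}$ steps, and together they raise each load by $O(\Delta\sum_d\theta_d)+o(\Delta)$. At degree $d$, a closed set $S$ spans more than $d(|S|-1)/2\ge d|S|/3$ edges. We also use that a graph with no 4-cycle and average degree $a$ has more than $a(a-1)$ vertices.

While $d>P^{25}$, at least $d|S|/4$ of the edges inside a closed set $S$ lie in $B_0$, which has no 4-cycle. So $\theta_d=O(d^{-2})$. In these steps we use, for each $v$, the indicator of the edges of $J$ meeting $N(v)$ as a test. Its weight $y$ is initially at most $\Delta P^{20}$. By Lemma~\ref{sample}(c), the step at degree $d$ takes it to at most $(1-0.9/d)y+O(\ell\lambda^3)$. So when $d=P^{25}$, we have
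\[
y=O\big(\Delta P^{20}(P^{25}/P^{50})^{0.9}+P^{110}\lambda^3\big)=o(\Delta).
\]
At this moment we cut all remaining edges of $J$, which raises each load by $o(\Delta)$.

All remaining edges now lie in $B_0$, so again $\theta_d=O(d^{-2})$. If $d\ge2$, then a closed set also spans a cycle, and so has more than $g$ vertices. If $d=1$, there is no closed set. Therefore
\[
\sum_d\theta_d\le o(1)+\sum_{d\ge2}\min\{1/g,\,O(d^{-2})\}=O(1/\sqrt g)+o(1).
\]

We have split $G$ into $\Delta$ factors, and adding the contributions of the setup and the three stages gives \eqref{eq:goal}. This completes the proof of Theorem~\ref{main}. \qed

\subsection*{Fewer Matchings}

\begin{proof}[Proof of Theorem~\ref{rate}]
Let $r=\Delta-j$. In this proof, $o(1)$ refers to $r\to\infty$. For the lower bound, blow up each vertex of a five-cycle into $\lfloor\Delta/2\rfloor$ independent vertices. This graph is regular of degree at least $\Delta-1$ and has no induced matching of size two. Any $j$ matchings miss at least $\frac54(\Delta-1)(r-1)$ of its edges.

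For the upper bound, fix a small $\delta>0$ and let $G$ be $\Delta$-regular. If $r\ge(1-4\delta)\Delta$, we use \eqref{eq:CW}. Otherwise it suffices, by Vizing's Theorem, to give 2-colors to at least $r+1$ edges at every vertex.

We first partition $V(G)$ into $m$ sets, each inducing a graph with all degrees $(1+o(1))d$, where $d=\Delta/m$. If $\Delta\le2r^2$, take $m=1$. Otherwise, split all sets at random into two, repeatedly, until $r^2<d\le2r^2$. By \eqref{eq:mcd}, a split at degree $x$ adds a relative error $O(\sqrt{\ln x/x})$, and these errors sum to $o(1)$.

Choose a prime $q$ with $d/(\delta r)\le q\le2d/(\delta r)$, and fix $s=\lceil(1+3\delta)qr/d\rceil\le q+1$ directions in the affine plane $\mathbb F_q^2$. Give each vertex an independent uniformly random point of the plane. For each of the $m$ sets and each of the $sq$ lines in the chosen directions, take the subgraph induced by the vertices of that set whose points lie on that line. We have $d/q\ge\delta r/2$ and $\ln d=O(\ln r)$. So by \eqref{eq:conc}, we may assume that each of these subgraphs has maximum degree at most $(1+o(1))d/q$, and that their union has minimum degree at least
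\[
(1-o(1))\,d\,s(q-1)/q^2\ge r+1.
\]
An induced matching of one of these subgraphs is induced in $G$. Color the subgraphs by \eqref{eq:CW} with disjoint sets of 2-colors, and keep one color on each edge of the union. Since $d/q\le\delta r$, the number of 2-colors is at most
\[
(\tfrac54+o(1))\,msq\,(d/q)^2\le(\tfrac54+o(1))(1+4\delta)\Delta r.\qedhere
\]
\end{proof}

\section{Further Research}\label{sec:further}

Our results are asymptotic. In particular, they do not settle the conjectures in~\cite{GT,HLL} that every 3-edge-colorable subcubic graph has a $(1,2^6)$- and a $(1^2,2^3)$-packing edge-coloring. Nor have we removed the error term from Theorem~\ref{main}. We expect that the examples following that theorem are extremal for every degree, as they are for $\Delta=3$.

\begin{conjecture}
Every graph with maximum degree $\Delta$ is $(1^\Delta,2^{\lfloor\Delta/2\rfloor})$-packing edge-colorable.
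\end{conjecture}

Theorems~\ref{main} and~\ref{rate} leave the leading constant of $k_{\Delta-r}(\Delta)$ open only for fixed $r\ge1$. If $\Delta\equiv2\pmod4$, then the balanced blow-up of a five-cycle has odd order, and it shows that $k_{\Delta-r}(\Delta)\ge\frac54\Delta r+\frac12(\Delta-r)$. This suggests that the two constants simply add.

\begin{conjecture}
For every fixed $r\ge1$, we have $k_{\Delta-r}(\Delta)\le(\frac54r+\frac12+o(1))\Delta$.
\end{conjecture}

\begin{thebibliography}{99}

\bibitem{Al} N. Alon, The strong chromatic number of a graph, \emph{Random Structures Algorithms} 3 (1992), 1--7.

\bibitem{A} L. D. Andersen, The strong chromatic index of a cubic graph is at most 10, \emph{Discrete Math.} 108 (1992), 231--252.

\bibitem{AFK} S. Arora, A. Frieze, and H. Kaplan, A new rounding procedure for the assignment problem with applications to dense graph arrangement problems, \emph{Math. Program.} 92 (2002), 1--36.

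\bibitem{ALX} A. Atminas, X. Liu, and Z. Xu, Between proper and strong edge-colorings of graphs with maximum degree at most four, arXiv:2611.22254.

\bibitem{CVZ} C. Chekuri, J. Vondr\'ak, and R. Zenklusen, Multi-budgeted matchings and matroid intersection via dependent rounding, \emph{Proc. SODA 2011}, 1080--1097.

\bibitem{CW} J. Cheng and R. Wang, The Erd\H{o}s--Ne\v{s}et\v{r}il conjecture for graphs of large maximum degree, arXiv:2612.29989.

\bibitem{E} J. Edmonds, Maximum matching and a polyhedron with $0,1$-vertices, \emph{J. Res. Nat. Bur. Standards Sect. B} 69 (1965), 125--130.

\bibitem{FV} J.-L. Fouquet and J.-M. Vanherpe, On parsimonious edge-colouring of graphs with maximum degree three, \emph{Graphs Combin.} 29 (2013), 475--487.

\bibitem{GT} N. Gastineau and O. Togni, On $S$-packing edge-colorings of cubic graphs, \emph{Discrete Appl. Math.} 259 (2019), 63--75.

\bibitem{HLL} H. Hocquard, D. Lajou, and B. Lu\v{z}ar, Between proper and strong edge-colorings of subcubic graphs, \emph{J. Graph Theory} 101 (2022), 686--716.

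\bibitem{HQT} P. Hor\'ak, H. Qing, and W. T. Trotter, Induced matchings in cubic graphs, \emph{J. Graph Theory} 17 (1993), 151--160.

\bibitem{LSS} X. Liu, M. Santana, and T. Short, Every subcubic multigraph is $(1,2^7)$-packing edge-colorable, \emph{J. Graph Theory} 104 (2023), 851--885.

\bibitem{LY} X. Liu and G. Yu, On the $(1^2,2^4)$-packing edge-coloring of subcubic graphs, arXiv:2402.18353.

\bibitem{MR} M. Molloy and B. Reed, \emph{Graph Colouring and the Probabilistic Method}, Springer, 2002.

\bibitem{P} C. Payan, \emph{Sur quelques probl\`emes de couverture et de couplage en combinatoire}, Th\`ese d'\'etat, Grenoble, 1977.

\bibitem{V} V. G. Vizing, On an estimate of the chromatic class of a $p$-graph, \emph{Diskret. Analiz} 3 (1964), 25--30.

\end{thebibliography}

\end{document}
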